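\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\de}{\partial}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{note}{Note}

\begin{document}

\title{The Possible Widths of Codimension Two Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In each dimension $n\geq2$, every even integer $w\geq4$ is the width of a smooth knot $S^n\hookrightarrow\R^{n+2}$. These are exactly the widths of the cohomologically rich knots. For $w\geq 2n+2$ there are examples whose width is unchanged if only generic projections are allowed.
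\end{abstract}

\maketitle

\section{Introduction and statements of Theorems}

\begin{defin}[\cite{FH}]
A \emph{product projection} $\pi$ is a diffeomorphism of $\R^{n+2}$ followed by the coordinate projection $\R^n\times\R^2\to\R^n$. Given a smooth $n$-knot $K\subset\R^{n+2}$, take the largest number of points of $K$ in a plane $\pi^{-1}(p)$, where $p$ is a regular value of $\pi|_K$. The \emph{width} $w(K)$ is the minimum of this number over all $\pi$.
\end{defin}

Width is even, because $\pi|_K$ has degree zero, and the unknot has width $0$. In the classical case a nontrivial knot has width at least $4$, and the torus knot $T(a,b)$ has width $2\min(a,b)$; see \cite{Oz} and \cite[Appendix A]{EHLN}. So every even integer $\geq4$ occurs when $n=1$.

The main theorem of Freedman and Hillman \cite{FH} says that width is unbounded in each dimension. Their method gives lower bounds for satellites, but no exact values. Here we show that the classical list of values occurs in every dimension. We use the following notion of theirs.

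\begin{defin}
An $n$-knot is \emph{cohomologically rich} if some covering space of its complement carries $n+1$ classes of degree one, with coefficients in a field, whose cup product is nonzero. Otherwise it is \emph{cohomologically poor}.
\end{defin}

They prove that a knot of width $0$ is cohomologically poor. This can be improved to the classical bound.

\begin{thm}\label{poor}
If $n\geq2$ and $w(K)\leq2$ then $K$ is cohomologically poor.
\end{thm}

\begin{thm}\label{twist}
If $n\geq3$ and $d\geq2$, or if $n=d=2$, there is a cohomologically rich $n$-knot of width exactly $2d$.
\end{thm}

\begin{thm}\label{fold}
If $n\geq2$ and $k\geq n+1$, there is a cohomologically rich $n$-knot of width exactly $2k$. It has a projection with only fold singularities for which every plane contains at most $2k$ points of the knot, fold points being counted twice.
\end{thm}

Together these give the main result.

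\begin{thm}\label{main}
Let $n\geq2$. An integer is the width of a cohomologically rich $n$-knot if and only if it is even and at least $4$. In particular, the set of widths of smooth $n$-knots consists of all even integers $\geq 0$, with the possible exception of $2$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Theorem \ref{poor}. For $n\geq3$ sufficiency is Theorem \ref{twist}. For $n=2$, Theorem \ref{twist} gives the value $4$ and Theorem \ref{fold} gives the others.
\end{proof}

\begin{note}
We do not know whether a cohomologically poor knot can have width $2$.
\end{note}

\begin{note}
Definition 1 allows degenerate maps $\pi|_K$, and the proof of Theorem \ref{twist} uses them. One may instead require $\pi|_K$ to be generic, as in \cite[\S4.6]{CS}, \cite{Ta} and \cite{Fr}. This can only increase the width. The bound in Theorem \ref{fold} survives small perturbations, so those knots have generic width $2k$ as well. Takeda \cite{Ta} showed that the trivial $2$-knot has generic width $2$, and that nontrivial ribbon $2$-knots have generic width $4$. Hence every positive even integer is the generic width of a $2$-knot. For $n\geq3$ we obtain all even generic widths $\geq2n+2$.
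\end{note}

\begin{note}
In \cite[\S3]{FH} rich knots are sought among the iterated twist spins of a Cappell--Shaneson knot, whose fibers are said to be punctured $\Z_2$-cohomology tori. That induction appears to have a gap. The group of a twist spin is a quotient of the original group, so $H_1(\text{fiber};\Z_2)$ never has rank greater than $3$. We do not use those examples, and Theorem \ref{twist} supplies rich knots in every dimension $n\geq2$.
\end{note}

\section{Proof of Theorem \ref{poor}}

We first set up tools that are used in all three proofs. From now on $n\geq2$. Write $Y=\R^{n+2}\setminus K$ and $G(K)=\pi_1Y$, and let $x$ be a meridian. Given a product projection, we move $K$ by its diffeomorphism, so that $\pi$ becomes the projection $\R^n\times\C\to\R^n$. Let $w$ be the largest number of points of $K$ over a regular value of this projection.

\begin{lemma}\label{curve}
A simple closed curve in $Y$ that lies in a plane $\pi^{-1}(p)$ represents a product of at most $w/2$ conjugates of $x^{\pm1}$.
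\end{lemma}

\begin{proof}
Translate the curve into a nearby regular plane. One of its two sides contains at most $w/2$ points of $K$. Either side may be used, since a large circle in the plane is null homotopic in $Y$.
\end{proof}

Let $W\subset Y$ be a compact connected submanifold of codimension zero, and let $W^+\subset Y$ be its union with an open outer collar. Fix a fine cubical grid, and let $A$ be the union of the closed cubes that meet $W$. Then $W\subset\interior A$ and $A\subset W^+$. The section $A_p=\{\zeta:(p,\zeta)\in A\}$ is constant over each open cell $\sigma$ of the grid in $\R^n$, and $A_{p'}\subset A_p$ for $p'$ near $p$.

Collapsing each component of each section to a point gives a map $\kappa:A\to R$. Here $R$ is a regular cell complex of dimension at most $n$, with one cell $(\sigma,C)$ for each component $C$ of the section over $\sigma$. The \emph{tile} of a cell is the open star of its barycenter in the barycentric subdivision. Distinct cells of equal dimension have disjoint tiles. The preimage of the tile of $(\sigma,C)$ deforms in $A$ into $\sigma\times C$, by moving $p$ and keeping $\zeta$ fixed.

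The group $\pi_1C$ is normally generated by the boundary circles of a thin regular neighborhood of $C$ in its plane. We call these \emph{rim curves}. They lie in $W^+\setminus W$.

Recall the Lusternik--Schnirelmann principle: if open sets $O_i$ cover a space and a class $a_i$ vanishes on $O_i$ for each $i$, then the product of the $a_i$ is zero. The next lemma is the argument of \cite[\S2]{FH}.

\begin{lemma}\label{LS}
Suppose that a homomorphism $\pi_1W\to\Pi$ kills all rim curves, and let $H$ be a subgroup of $\Pi$. Then any $n+1$ degree one classes of $H$ have zero product on the corresponding cover of $W$.
\end{lemma}

\begin{proof}
Let $O_i$ be the preimage in $A$ of the tiles of the $i$-cells, for $0\leq i\leq n$. Every loop in $O_i$ is trivial in $\Pi$. So all the classes vanish on the preimage of $O_i$ in the cover.
\end{proof}

We also need to follow the points of $K$ from one plane to the next, although $\pi|_K$ may be very singular. Let $X$ be an open tubular neighborhood of $K$, with normal coordinate $c:X\to\C$. Let $N$ be the union of the closed cubes that meet $K$. For a fine grid, $N\subset X$ and $N\cap A=\emptyset$. Let $N_p$ and $I_p$ be the sections of $N$ and of $\interior N$. They are constant over each open cell, and
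\[
N_{p'}\subset N_p,\qquad I_{p'}\supset I_p\qquad\text{for $p'$ near $p$.}
\]
We call the components of $N_p$ \emph{clusters} and those of $I_p$ \emph{rooms}. The function $c(p,\cdot)$ has a compact zero set in each room $Q$, and so it has a degree $\deg Q$. Comparison with a nearby regular plane gives $\sum|\deg Q|\leq w$. A cluster $F$ is \emph{inert} if all loops in $F\setminus I_p$ have linking number zero with $K$, and \emph{active} otherwise.

For $z=(p,\zeta)\in A$, remove from $S^2=\C\cup\infty$ the rooms of all inert clusters, and let $M(z)$ be the component of the remainder that contains $\zeta$. Put
\[
\omega(z)=\sum_{Q\subset M(z)}|\deg Q|\leq w .
\]

Let $V$ be a linear representation of $G(K)$ such that $x^e$ has the same fixed space $V^x$ as $x$ for $1\leq e\leq w/2$. Let $\cV$ be the associated local system, extended over $\infty$. Since $n\geq2$, on $X\setminus K$ it is the pullback by $c$ of a local system $\cV_0$ on $\C\setminus0$. In particular it contains there a constant subsystem $V^x$.

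Consider the flat sections of $\cV$ over $M(z)\setminus I_p$ that are equal on $F\setminus I_p$ to a constant $v_F\in V^x$, for each active cluster $F\subset M(z)$. The proof below shows that such a section is determined by its value $v$ at $z$. Let $U(z)$ be the space of these values. The \emph{list} of $v\in U(z)$ contains, for each room $Q\subset F\subset M(z)$, $|\deg Q|$ copies of $v_F$, each marked with the sign of $\deg Q$.

\begin{lemma}\label{rooms}
\textup{(a)} The number $\omega(z)$ is even, and $U(z)$ is the common fixed space of $\omega(z)$ conjugates of $x^{\pm1}$ whose product acts trivially.

\textup{(b)} For $z'\in A$ near $z$ we have $\omega(z')\leq\omega(z)$, and parallel transport takes $U(z)$ into $U(z')$. If $\omega(z')=\omega(z)$, it takes $U(z)$ onto $U(z')$ and preserves lists. The function $\omega$ is constant on each $\sigma\times C$.
\end{lemma}

\begin{proof}
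(a) Choose $f:N_p\to\C$, equal to $c(p,\cdot)$ outside a compact subset of $I_p$, with exactly $|\deg Q|$ zeros in each room $Q$, all nondegenerate. Over the rooms of $M(z)$, replace $\cV$ by $f^*\cV_0$.

Each component of $S^2\setminus M(z)$ is a disk whose frontier lies in $F\setminus I_p$ for a single inert cluster $F$. The linking number and the monodromy around it are therefore trivial. Extending over these disks gives a local system on a sphere with $\omega(z)$ punctures, with local monodromies conjugate to $x^{\pm1}$. The linking number of a simple closed curve in $M(z)\setminus I_p$ is the signed count of the punctures it encloses. The signs of all the punctures sum to zero, so $\omega(z)$ is even.

An active cluster contains a simple closed curve outside $I_p$ of linking number $e\neq0$, and $|e|\leq w/2$ by Lemma \ref{curve}. So every flat section over the punctured sphere takes values in $V^x$, and is constant, on each active cluster in $M(z)$. Conversely, a section of the kind defining $U(z)$ extends over the punctured sphere by the constants $v_F$. Thus $U(z)$ is the space of global sections, and the list of $v$ records its values at the punctures.

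(b) Let $z'=(p',\zeta')$. A cluster over $p'$ that lies in an inert cluster over $p$ is inert. Hence $M(z')\subset M(z)$, and restriction of sections takes $U(z)$ into $U(z')$.

Alter $f$ slightly, without changing its zeros, so that it agrees with $c(p',\cdot)$ outside a compact subset of $I_p$. The degree of a room over $p'$ is then the signed count of the zeros of $f$ in it. This gives $\omega(z')\leq\omega(z)$.

If equality holds, then $M(z')$ contains all the zeros in $M(z)$, and no room in $M(z')$ contains zeros of both signs. So $f$ also serves for $z'$. The two local systems agree over $M(z')$, whose complement consists of disks without punctures. They therefore have the same sections and lists. Finally, the rooms, clusters and degrees do not change over an open cell.
\end{proof}

We can now prove Theorem \ref{poor}. Suppose $w\leq2$. Let $W$ be a large ball with a thin open tube about $K$ removed. Let $R_0\subset R$ be the subcomplex of those cells $(\sigma,C)$ for which $C$ contains a loop of nonzero linking number. For every other cell the rim curves are null homotopic in $Y$, so $\pi_1C\to G(K)$ is trivial.

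Take $V=\Q[G(K)/\langle x\rangle]$, with its basis of cosets. If $\kappa(z)\in R_0$ then $\omega(z)\neq0$, so $\omega(z)=2$. The monodromy of the twice punctured sphere is generated by a loop around its positive puncture. So there is a unique $v\in U(z)$ whose value at that puncture is the coset $\langle x\rangle$, and $v$ is itself a basis vector. By Lemma \ref{rooms}(b), $v$ is parallel over $\kappa^{-1}(R_0)$. Hence the fundamental group of each component of $\kappa^{-1}(R_0)$ maps into a conjugate of $\langle x\rangle$.

Let $R_1$ be a regular neighborhood of $R_0$ in $R$, let $R_2$ be the closure of its complement, and put $L=R_1\cap R_2$. Then $\dim L\leq n-1$. The deformation of $R_1$ onto $R_0$ lifts to $A$ by keeping $\zeta$ fixed. So over $\kappa^{-1}(R_1)$ the universal cover of $Y$ is pulled back by a map to a disjoint union $S$ of circles. Over $\kappa^{-1}(R_2)$ it is pulled back from $R_2$, because the fibers of $\kappa$ there are connected and have trivial monodromy. For the same reason we may assume that the map to $S$ factors through $L$ on $\kappa^{-1}(L)$, and the identification of the two covers descends to $L$.

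Thus $A\to BG(K)$ factors, up to homotopy, through the union of $R_2$ with the mapping cylinder of $L\to S$. This complex has dimension at most $n$. Since $Y$ deforms into $A$, every product of $n+1$ degree one classes on a cover of $Y$ is zero. \qed

\section{Examples}

In this section we prove Theorem \ref{twist}. The knots are obtained from a sphere by a twisted rim surgery, as in \cite{FS,Ki}; compare Zeeman's twist spinning \cite{Ze}. We arrange for the circle of the surgery to lie in a plane $\pi^{-1}(p)$, so that the knotted part contributes nothing to the width.

Let $G_{a,b}$ be the group of the positive torus knot $T(a,b)$, with meridian $x$. Let $h$ be the generator of its center with linking number $ab$. We bound products of meridians from below in the manner of the Milnor--Wood inequality \cite{Wo}.

\begin{lemma}\label{rot}
If $1/a+1/b+1/m<1$, then $G_{a,b}$ acts on $\R$ by increasing homeomorphisms that commute with integer translations, so that $x^m$ is translation by $1$, $h$ is translation by an integer $\delta\neq0$, and each conjugate of $x^{\pm1}$ moves every point by less than $1$.
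\end{lemma}

\begin{proof}
Killing $h$ and $x^m$ gives a hyperbolic triangle group. It acts on the circle $\R/\Z$, with $x$ conjugate to rotation by $1/m$. Since $H^2(G_{a,b};\Z)=0$, the action of $G_{a,b}$ lifts to $\R$. Adjusting by a homomorphism to $\Z$, we give $x$ translation number $1/m$. All the claims follow, except $\delta\neq0$. If $\delta=0$, the standard $a$th root of $h$ would act on $\R$ with finite order, hence trivially. But it is nontrivial in the triangle group.
\end{proof}

Using polar coordinates on $\C$, we regard $\R^n\times(0,\infty)\times S^1$ as a subset of $\R^n\times\C$.

\begin{lemma}\label{sphere}
For $n$ and $d$ as in Theorem \ref{twist}, there are a smooth $n$-knot $\Sigma\subset\R^n\times\C$ and a round ball $B\subset\R^n\times(0,\infty)$ with the following properties.
\begin{enumerate}
\item Almost every plane $\pi^{-1}(p)$ meets $\Sigma$ in at most $2d$ points.
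\item $\Sigma\cap(B\times S^1)=B_0\times S^1$, where $B_0\subset B$ is a flat disk of codimension two.
\item For $y\in B\setminus B_0$, the circle $y\times S^1$ has linking number $\pm d$ with $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\geq3$. We first treat $d=1$. Identify $S^2\times\R^{n-2}$ with an open subset of $\R^n$. Let $\Delta\subset\C$ be the closed unit disk. Choose $g:\Delta\to S^2$ collapsing $\de\Delta$ to a point and mapping the interior diffeomorphically onto the rest. We require that in a local complex coordinate $\xi$ at that point, $g(\rho e^{i\theta})=(1-\rho)e^{i\theta}$ for $\rho$ near $1$.

Let $\chi(\rho)$ be a smooth function equal to $1$ near $0$ and to $0$ for $\rho\geq1/2$. The vector $\nu(\zeta)=(\chi(|\zeta|)e_1,i\zeta)\in\R^{n-2}\times\C$ is never zero. Put
\[
\mathcal B=\bigl\{\bigl(g(\zeta),\,(0,\zeta)+v\bigr):\ \zeta\in\Delta,\ v\perp\nu(\zeta),\ |v|\leq\epsilon(|\zeta|)\bigr\}\subset S^2\times(\R^{n-2}\times\C).
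\]
Here $\epsilon$ is small and positive, and is constant except near $1$, where it is chosen to round the corner. Near $\de\Delta$ the points of $\mathcal B$ have the form
\[
\bigl((1-\rho)e^{i\theta},\ y,\ (\rho+\tau)e^{i\theta}\bigr),\qquad |(y,\tau)|\leq\epsilon(\rho).
\]
So $\mathcal B\cong D^2\times D^{n-1}$ is an embedded ball.

For $0<|\zeta|<1$, the hyperplane $\nu(\zeta)^\perp$ projects onto $\R^{n-2}$ with lines as fibers. A line meets a round sphere at most twice, so $\de\mathcal B$ satisfies (1) with $d=1$. The face $\rho=1$ gives (2), with $B_0=B\cap\{\xi=0\}$. Along this face the inward normal of $\mathcal B$ points in the direction $\xi=e^{i\theta}$.

For small $\epsilon$, both $\mathcal B$ and $\de\mathcal B$ meet $\R^n\times0$ transversely, and the intersection is a standard $0\times D^{n-1}\subset D^2\times D^{n-1}$. So the preimage of $\mathcal B$ under $(p,\zeta)\mapsto(p,\zeta^d)$ is again a smooth ball. Let $\Sigma$ be its boundary. Then (1) and (2) hold, and the inward normal along the face now points in the direction $e^{id\theta}$. Pushing a circle of the face along the outward normal gives linking number zero. Pushing it in a constant direction therefore gives linking number $\pm d$.

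Now let $n=d=2$. In the half plane of pairs $(\alpha,\rho)$ with $\rho\geq0$, take a smooth embedded arc as follows. It runs up the axis $\alpha=0$ from $\rho=0$ to $\rho=1$. It makes an excursion through $\alpha>0$ to $\rho=3$, and runs down the axis to $\rho=2$. It then makes an excursion through $\alpha<0$ to $\rho=4$, and runs up the axis thereafter. Each excursion stays below $\rho=5$, and along it $|\alpha|$ first strictly increases and then strictly decreases.

The surface $\{(\alpha e^{i\theta},\rho e^{i\theta})\}\subset\C\times\C$ is an embedded plane, with at most four points over each $p\neq0$. Close it up inside $\R\times\C$, using a long cylinder $|\zeta|=6$ and a disk at its far end. The added part projects to a segment, so (1) holds. A small ball about $(p,\rho)=(0,5/2)$ gives (2). For small $p\neq0$, the disk $p\times\{|\zeta|\leq5/2\}$ meets the surface only near the beginnings of the two excursions. At both points $|\alpha|$ is increasing, so their signs agree. This gives (3).
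\end{proof}

We construct the knots by induction on $n$. If $n\geq3$, let $J_0$ be a cohomologically rich $(n-1)$-knot, and let $\Pi$ be its group. If $n=2$, let $J_0$ be the trefoil, and let $\Pi$ be its group modulo the longitude. Let $E_0$ be the exterior of $J_0$.

In both cases some subgroup $H\subset\Pi$ has $n$ degree one classes whose product on the corresponding cover of $E_0$ is nonzero. For the trefoil, $0$-surgery gives a torus bundle with monodromy of order six. We take $H=\Z^3$, and the cover of $E_0$ is the product of a punctured torus with a circle.

Choose $a,b\geq5$ prime to each other and to $d$. Let $J_1$ be an iterated Artin spin of $T(a,b)$ of dimension $n-1$, so that its group is $G_{a,b}$. Represent $\eta=h^{d^2+d}$ by a loop in the exterior of $J_1$ that is unknotted in $S^{n+1}$. Replace a neighborhood of this loop by $E_0$, with the meridian of $J_0$ glued to $\eta$. This gives a satellite $J$ of $J_0$.

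Let $(B,J^\circ)$ be the knotted ball pair of $J$, with $\de J^\circ=\de B_0$ and $E_0\subset B\setminus J^\circ$. Define $K$ by replacing $B_0\times S^1\subset\Sigma$ with $J^\circ\times S^1$. The projection of $J^\circ\times S^1$ to $\R^n$ has measure zero. The number of points over a regular value is locally constant, so $w(K)\leq2d$.

For the lower bound put $t=x^d$, and let $\Gamma_1$ be the quotient of $G_{a,b}$ in which $t$ is made central. We claim:
\begin{equation}\tag{$*$}
\text{if $\eta^it^j\in\Gamma_1$ is a product of fewer than $d$ conjugates of $x^{\pm1}$, then $i=j=0$.}
\end{equation}
Apply Lemma \ref{rot} with $m=d$. The element acts as translation by $i(d^2+d)\delta+j$, and it has linking number $i(d^2+d)ab+jd$. Both numbers are less than $d$ in absolute value. Eliminating $j$ gives $|i(d\delta-ab)|<1$. Since $d$ does not divide $ab$, we get $i=0$, and then $j=0$.

In particular $\eta$ and $t$ generate a copy of $\Z^2$ in $\Gamma_1$. Identifying $\eta$ with the meridian in $\Pi$, form
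\[
\Gamma=(\Pi\times\langle t\rangle)*_{\langle\eta\rangle\times\langle t\rangle}\Gamma_1 .
\]
There is a homomorphism $G(K)\to\Gamma$. On $(B\setminus J^\circ)\times S^1$ it is the evident map on the group of $J$, and it sends the circle to $t^{\pm1}$. Outside $B\times S^1$ it is the map to $\langle x\rangle$ given by linking number. The two definitions agree on the common boundary by Lemma \ref{sphere}(3).

Put $W=E_0\times S^1$. The subgroup $H\times\langle t\rangle\subset\Gamma$ defines a cover of $Y$. The $n$ classes of $H$ and the class dual to $t$ have nonzero product on the corresponding cover of $W$. So $K$ is cohomologically rich.

Suppose that some product projection has $w<2d$. The image in $\Pi\times\langle t\rangle$ of a rim curve of $W$ is conjugate to some $\eta^it^j$. Abelianizing $\Pi$ gives a retraction $\Gamma\to\Gamma_1$, so Lemma \ref{curve} and $(*)$ give $i=j=0$. Now Lemma \ref{LS} contradicts the nonzero product just found. Hence $w(K)=2d$. \qed

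\section{Examples with fold singularities}

In this section we prove Theorem \ref{fold}. Put
\[
r=n-1,\qquad b=k-r\geq2,\qquad m=2k+6 .
\]
We pull $r$ trefoils and one copy of $T(b,b+1)$ through one another, as in Budney's action of the little $2$-cubes on long knots \cite{Bu}. We then spin the resulting family about a torus, as in Roseman \cite{Ro}. The lower bound uses a representation in which meridians act as reflections. Such representations are used to bound classical bridge numbers in \cite{BBK}.

\subsection*{The knots}
Call a curve $\gamma$ in $\R^3$ \emph{convex} where $\det(\gamma',\gamma'',e_3)>0$. Its diagram is its projection along $e_3$.

For each $j\geq2$ there is a convex long knot $\beta_j$ of type $T(j,j+1)$, with $\beta_j(u)=(u,u^2,0)$ for $|u|\geq1$. To construct it, take a strictly convex oval that contains an arc of the parabola and otherwise lies inside the parabola. Draw $j$ close parallel copies, the outermost being the oval itself. Introduce the braid $(\sigma_1\cdots\sigma_{j-1})^{j+1}$ along the arc by a $C^2$-small perturbation. Then replace the rest of the outermost copy by the two ends of the parabola. The diagram has writhe $j^2-1$, and its tangent turns through $2\pi(j-1)$ more than that of the parabola.

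Let $\gamma$ be a long knot that is convex near $s_0$. Let $L$ be the matrix with columns $\epsilon\gamma'(s_0)$, $\epsilon^2\gamma''(s_0)/2$ and $\epsilon^2e_3$. To \emph{insert a bead $\beta_j$ of size $\epsilon$ at $s_0$} is to replace $\gamma$ by
\[
\gamma(s)+L\bigl(\beta_j(u)-(u,u^2,0)\bigr),\qquad u=(s-s_0)/\epsilon .
\]
In the affine coordinates with origin $\gamma(s_0)$ and frame $L$, the new curve is $\beta_j(u)+O(\epsilon)$ in $C^2$ on bounded sets of $u$. Points with $|u|$ large stay outside any given box. So for small $\epsilon$, uniformly in compact families, the new curve is embedded, is convex wherever $\gamma$ was, and is the connected sum of $\gamma$ and $\beta_j$. Insertions with disjoint supports commute.

Start with the curve $(s,\varphi(s),0)$, where $\varphi$ has compact support and $\varphi''>0$ on $[-r-1,r+1]$. Bead $0$ is a copy of $\beta_b$, of size $\epsilon_0$, which stays at $s=0$. For $1\leq l\leq r$, bead $l$ is a trefoil $\beta_2$ that makes the following circuit. It starts at $s=l$ with size $\epsilon_l$, shrinks there to size $\epsilon_l'$, travels to $s=-l$, grows there to size $\epsilon_l$, and travels back. As $\theta_l$ runs once around $\R/\Z$, bead $l$ makes $m$ circuits.

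For $\theta\in T^r$, define $\gamma_\theta$ by inserting first the beads that are traveling back, in decreasing order of $l$, then bead $0$, and then the remaining beads in increasing order of $l$. Thus bead $l$ has an early and a late place in the order. The insertions between these two places are supported in $|s|<l-1/2$, so they commute with bead $l$ when it is at $s=\pm l$. Hence $\gamma_\theta$ depends smoothly on $\theta$.

Choose the sizes
\[
1/4>\epsilon_r\gg\dots\gg\epsilon_1\gg\epsilon_0\gg\epsilon_1'\gg\dots\gg\epsilon_r'
\]
in this order, each small enough for the compact family produced by the preceding places. While bead $l$ changes size, its insertion is justified at its early place, for all sizes up to $\epsilon_l$. There it stays a definite distance from the part $|s|\leq l-1/2$ of the curve, and we take the intervening sizes too small to bridge that distance.

On $[-r-1,r+1]$ the tangent to the diagram of $\gamma_\theta$ turns monotonically, and the beads add $2\pi(b-1+r)$ to its total turning. So the first coordinate of $\gamma_\theta$ has exactly $2k-2$ critical points, all nondegenerate. By Rolle's theorem it takes each value at most $2k-1$ times, counted with multiplicity.

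Embed $T^r\times\R$ in $\R^n$, and regard $T^r\times\R^3$ as $(T^r\times\R)\times\C\subset\R^n\times\C$. Replacing the straight lines $\theta\times\R\times0$ by the curves $\gamma_\theta$ turns $\R^n\times0$ into a long $n$-knot. Close it up with a distant fold and one further sheet, to obtain $K$. This knot has the projection asserted in Theorem \ref{fold}, so $w(K)\leq2k$.

In the affine coordinates used for bead $0$, take a large box and remove an open tubular neighborhood of $\beta_b$. The result is a copy of the exterior $E$ of $T(b,b+1)$, and for small sizes it misses $\gamma_\theta$. These copies form a submanifold $W=E\times T^r\subset Y$.

\subsection*{Representations}
The group $G$ of $\gamma_0$ is the amalgam, along $x$, of the groups $G_0=G_{b,b+1}$ and $G_1,\dots,G_r\cong G_{2,3}$ of the beads. Let $\ell_l\in G_l$ be the blackboard longitude. From the writhes we have
\[
\ell_0=h_0x^{-(b+1)},\qquad \ell_l=h_lx^{-3}\quad(l\geq1),
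\]
where $h_l$ generates the center of $G_l$. Write $\pi_1W=G_0\times\langle t_1,\dots,t_r\rangle$.

\begin{lemma}\label{extend}
Let $\rho$ be a homomorphism defined on $G$. Suppose that the $\rho(\ell_l)$ commute with each other, and that $\rho(\ell_l)^m$ commutes with $\rho(G_j)$ for $j\neq l$. Then $\rho$ factors through $G(K)$, with $\rho(t_l)=\rho(\ell_l)^{\pm m}$.
\end{lemma}

\begin{proof}
Use Wirtinger generators, with the base point far above the diagram. When a small summand slides along a large one, its generators are conjugated at each undercrossing by the meridian of the overpass. The total effect is conjugation by the blackboard longitude of the large summand, or by its inverse.

So one circuit of bead $l$ conjugates $\rho|_{G_l}$ by $\rho(\ell_0\cdots\ell_{l-1})^{\pm1}$, and conjugates $\rho|_{G_j}$ by $\rho(\ell_l)^{\pm1}$ for $j<l$. It does not change the images of the longitudes. After $m$ circuits $\rho$ is restored.

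Thus $\rho$ extends over the bundle of knot complements on $T^r$, killing the section given by the base point. Where the long knot is straight this extension is the map to $\langle\rho(x)\rangle$ given by linking number, and we use that map on the rest of $Y$. A point of $E$ travels with bead $0$, which passes $m$ times through bead $l$ along the loop $t_l$. This gives the formula for $\rho(t_l)$.
\end{proof}

Write $G_{j,j+1}=\langle y_1,y_2\mid y_1^j=y_2^{j+1}\rangle$. Sending $y_1$ to $\sigma_1^2\sigma_2\cdots\sigma_j$ and $y_2$ to $\sigma_1\sigma_2\cdots\sigma_j$ maps this group onto the braid group $B_{j+1}$. The meridian $x=y_1y_2^{-1}$ goes to $\sigma_1$, and $h$ goes to the full twist.

We use the reduced Burau representation of $B_{j+1}$ over the field $\Lambda=\Q(q^{1/2})$. It is irreducible of dimension $j$ \cite{Fo}. The generator $\sigma_1$ acts as a reflection, with one eigenvalue $-q$ and all others $1$, and the full twist acts as $q^{j+1}$. It preserves a nondegenerate form that is Hermitian for $q^{1/2}\mapsto q^{-1/2}$ \cite{Sq}.

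For $G_l$, write this representation as an orthogonal sum $\Lambda e\oplus V_l$, where $xe=-qe$. Scale the form so that $e$ has norm $1$. Then $G$ acts on
\[
V=\Lambda e\oplus V_0\oplus V_1\oplus\dots\oplus V_r,\qquad \dim V=k,
\]
where $G_l$ acts trivially on $V_j$ for $j\neq l$. This action preserves a nondegenerate Hermitian form.

The element $\ell_l$ acts as $\pm1$ on $e$, and as the identity on $V_j$ for $j\neq l$. On $V_l$ it acts as $q^{b+1}$ if $l=0$, and as $q^3$ otherwise. Since $m$ is even, Lemma \ref{extend} makes $V$ a representation of $G(K)$. Here $t_l$ acts as $q^{\pm3m}$ on the line $V_l$, and as the identity on the other summands.

The matrices of $x,\ell_0,t_1,\dots,t_r$ are multiplicatively independent. So the torus $\de W=T^{n+1}$ is $\pi_1$-injective in $Y$. Its coordinate classes extend over the corresponding cover of $Y$, and hence $K$ is cohomologically rich.

\subsection*{The lower bound}
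Suppose that some product projection has $w<2k$. Form $\kappa:A\to R$ for the submanifold $W$, and form $\omega$ and $U$ for the representation $V$.

Scott's inequality \cite{Sc} says that if $g_1,\dots,g_s\in GL(V)$ have product $1$ and generate $H$, then
\[
\sum\operatorname{rank}(g_i-1)\geq\codim V^H+\codim(V^*)^H .
\]
The invariant form makes the two codimensions equal. So Lemma \ref{rooms}(a) gives
\begin{equation}\label{scott}
\dim U(z)\geq k-\omega(z)/2\geq1\qquad\text{for all }z\in A .
\end{equation}
Let $\theta_1,\dots,\theta_r\in H^1(A;\Q)$ be the coordinate classes of $T^r$.

\begin{lemma}\label{descend}
Each $\theta_l$ is the pullback of a class $\bar\theta_l\in H^1(R;\Q)$.
\end{lemma}

\begin{proof}
The fibers of $\kappa$ are connected, so it is enough to show that $\theta_l$ vanishes on rim curves. Let $G_l$ act on $\R$ as in Lemma \ref{rot}, and let the other $G_j$ act through linking number, by powers of $x$. By Lemma \ref{extend} this gives an action of $G(K)$.

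A rim curve is conjugate to some $g\in\pi_1\de W$. Let $u$ be its linking number, and put $a=\theta_l(g)$. Then $g$ acts as $x^u(h_lx^{-6})^{\pm ma}$, that is, as $x^u$ followed by translation by $\pm a(m\delta-6)$. By Lemma \ref{curve}, both $g$ and $x^u$ move points by less than $k$. Hence $|a|(m-6)<2k$, and so $a=0$.
\end{proof}

Over $A$ the local system $\cV$ splits as $(\Lambda e\oplus V_0)\oplus V_1\oplus\dots\oplus V_r$. Call $z$ \emph{critical} if $U(z)\subset V_1\oplus\dots\oplus V_r$. By Lemma \ref{rooms}(b), the critical points form the preimage of a subcomplex $R_0\subset R$.

\begin{lemma}\label{critical}
The product $\bar\theta_1\cdots\bar\theta_r$ vanishes on $R_0$.
\end{lemma}

\begin{proof}
For each value of $\omega$, take the full subcomplex of the barycentric subdivision of $R_0$ spanned by the barycenters with that value. Let the $P_j$ be the components of all these subcomplexes. On $\kappa^{-1}(P_j)$ the function $\omega$ is constant, and it is positive because $U(z)\neq V$. Put $e_j=k-\omega/2\geq1$.

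Fix a basis of $V^x$. For $0\neq v\in U(z)$, let $\nu(v)$ be the sum, over the vectors in the list of $v$, of the least order at $q=0$ of a coordinate of that vector. Then
\[
\nu(\lambda v)=\nu(v)+\omega(z)\ord\lambda\qquad(\lambda\in\Lambda^\times).
\]
By Lemma \ref{rooms}(b), the monodromy of a loop $g$ in $\kappa^{-1}(P_j)$ preserves $U(z)$ and $\nu$. It acts on $V_l$ by $q^{\pm3m\theta_l(g)}$, so it is diagonalizable on $U(z)$, and its eigenvalues are powers of $q$. Invariance of $\nu$ forces these eigenvalues to be $1$. Thus $\theta_l(g)=0$ whenever $U(z)$ projects nontrivially to $V_l$. Loops in $P_j$ lift to $A$. So by \eqref{scott} there is a set $S_j$ of at least $e_j$ indices $l$ for which $\bar\theta_l$ vanishes on $P_j$.

Let $\varphi_j$ be the sum of the barycentric coordinates of the vertices of $P_j$. The open set $\{\varphi_j>0\}\subset R_0$ deformation retracts to $P_j$, and such sets with equal $e_j$ are disjoint. Choose multiplicatively independent positive numbers $c_{lj}$. Let $O_l$ be the set of points at which
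\[
\max\{c_{lj}\varphi_j:\ l\in S_j\}
\]
is positive and is attained for just one $j$. This is a disjoint union of open subsets of sets $\{\varphi_j>0\}$ with $l\in S_j$. So $\bar\theta_l$ vanishes on $O_l$, and it remains to show that the $O_l$ cover $R_0$.

Suppose that a point lies in no $O_l$, and that exactly $s$ of the $\varphi_j$ are positive there. Their numbers $e_j$ are distinct positive integers, so one of them has $|S_j|\geq s$. Each $l$ in this $S_j$ gives a tie $c_{lj'}\varphi_{j'}=c_{lj''}\varphi_{j''}>0$ with $j'\neq j''$. Regard these ties as at least $s$ edges on $s$ vertices. They contain a cycle. Multiplying the equations around the cycle contradicts the independence of the $c_{lj}$.
\end{proof}

\begin{lemma}\label{small}
There are a local system $\mathcal M$ of rational vector spaces on $E$ and classes
\[
\alpha\in H^1(E;\mathcal M),\qquad \alpha'\in H^2(E,\de E;\mathcal M^*)
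\]
whose product in $H^3(E,\de E;\Q)$ is nonzero, and whose pullbacks to $A$ and to $(A,A\setminus W)$ vanish over the tile of each cell not in $R_0$.
\end{lemma}

\begin{proof}
For a cell $(\sigma,C)$ not in $R_0$, let $H$ be the image of $\pi_1C$ in $G_0$. It fixes a nonzero vector $v$ in the Burau representation $\Lambda e\oplus V_0$. Since $h_0$ acts as $q^{b+1}$, the group $H$ meets the center trivially.

The image of $H$ in $G_0/\langle h_0\rangle$ has infinite index. Otherwise some positive power of each meridian would preserve the line $\Lambda v$. A meridian has the same eigenspaces as its powers, so $G_0$ would preserve this line. That contradicts irreducibility.

The manifold $E$ is Seifert fibered, with base orbifold group $G_0/\langle h_0\rangle$. Since $H$ is torsion free and injects into this group, the cover $E_H$ is a line bundle over a connected noncompact surface. Hence $H^2(E_H,\de E_H)=0$ for all local coefficients.

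Let $H_1,\dots,H_s$ be the subgroups that arise in this way, together with the trivial subgroup. Define $\mathcal M$ by the augmentation sequence
\[
0\to\mathcal M\to\bigoplus_i\Q[G_0/H_i]\to\Q\to0,
\]
and let $\alpha$ be the coboundary of $1\in H^0(E;\Q)$. All the indices are infinite, so the middle term has no nonzero invariant vector. Hence $\alpha\neq0$. The trivial coset of $H_i$ is an $H_i$-invariant lift of $1$, so $\alpha$ vanishes on each $E_{H_i}$.

Poincar\'e duality gives $\alpha'$ with $\alpha\alpha'\neq0$, and $\alpha'$ also vanishes on each $(E_{H_i},\de E_{H_i})$. Over the tile of a cell not in $R_0$, the map $(A,A\setminus W)\to(E,\de E)$ lifts to one of these covers.
\end{proof}

We can now finish the proof. Since $W=E\times T^r$, the product $\theta_1\cdots\theta_r\,\alpha\,\alpha'$ is nonzero in $H^{n+2}(A,A\setminus W;\Q)$.

Cover $R$ by three open sets. The first is the union of the tiles of the cells in $R_0\cup R^{(n-2)}$, and it deformation retracts to that subcomplex. The class $\bar\theta_1\cdots\bar\theta_r$ has degree $n-1$, so it vanishes there by Lemma \ref{critical}. The second is the disjoint union of the tiles of the remaining $(n-1)$-cells, and the third is the disjoint union of the tiles of the remaining $n$-cells. By Lemma \ref{small}, $\alpha$ vanishes over the second set and $\alpha'$ over the third.

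The Lusternik--Schnirelmann principle now shows that the product is zero. This contradiction gives $w(K)=2k$, and completes the proof of Theorem \ref{fold}. \qed

\end{document}
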